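\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbf R}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\ka{\kappa}
\def\vt{\vartheta}
\def\av{{\rm av}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Short range scattering under partial confinement]{Large data scattering in the whole short range for the planar nonlinear Schr\"odinger equation under partial harmonic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

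\begin{abstract}
We study the defocusing Schr\"odinger equation on $\R^2$ with nonlinearity $|u|^{2\si}u$ and a harmonic potential in one direction. We prove that every solution with finite energy and finite variance is asymptotically free as soon as $\si>1$, which is the threshold for long range effects. For large data, this was known only for $\si\ge2$. The pseudo-conformal law fails because of the trap. We recover the decay it would give by showing that the transverse energy is an adiabatic invariant, uniformly in time. The proof uses Morawetz estimates built on corrected conservation laws.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Antonelli, Carles and Drumond Silva \cite{ACD} initiated the scattering theory for the Schr\"odinger equation on $\R^d$ with nonlinearity $|u|^{2\si}u$ and a harmonic potential in $n<d$ directions. In the defocusing case, for $n=1$ and $d\le4$, they proved asymptotic completeness for large data and energy-subcritical powers $\si>2/(d-n)$. They expected the true condition to be $\si>1/(d-n)$, and pointed out that the tools to reach it were missing.

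We prove that their expectation is correct for $d=2$. After normalizing the coupling constant, the equation is
\begin{equation}\label{eq:NLSP}
 i\d_tu=Hu+|u|^{2\si}u,\qquad (x,y)\in\R^2,
\end{equation}
where
\[
 H=H_1+\tfrac12D^2,\qquad H_1=-\tfrac12\d_x^2+\tfrac12x^2,\qquad D=-i\d_y .
\]
The data belong to $\Sigma=\{f\in H^1(\R^2):xf,\,yf\in L^2\}$. The solution is then global, belongs to $C(\R;\Sigma)$, and conserves mass and energy \cite[Proposition~1.4]{ACD}.

\subsection{A quick review}
For the defocusing equation on $\R^k$ without potential, Tsutsumi and Yajima \cite{TY} proved scattering in $L^2$ for data in $\Sigma$ in the whole short range $\si>1/k$. Burq, Georgiev, Tzvetkov and Visciglia \cite{BGTV} obtained convergence in $H^1$. Both results depend on the pseudo-conformal law of Ginibre and Velo \cite{GV}.

Under partial confinement, the large data theory of \cite{ACD} has been extended to other one-dimensional traps \cite{CG} and to focusing equations \cite{AC,LMSZ}. The mass-critical endpoint $\si=2/(d-1)$ was reached by Cheng, Guo, Guo, Liao and Shen \cite{CGGLS} for $d=3$, and by Ma, Song, Zhang, Zhao and Zheng \cite{MSZZZ} for \eqref{eq:NLSP}. There are parallel results on $\R^k\times\mathbf T$ \cite{TV,CGZ}. We know of no large data scattering result below the mass-critical power in either setting.

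For $\si=1$, Hani and Thomann \cite{HT} proved that even small solutions of \eqref{eq:NLSP} follow a nontrivial resonant dynamics for large time. So the range left open for \eqref{eq:NLSP} is $1<\si<2$.

\subsection{Heuristics}
Set $J=y+it\d_y$, and $P(f)=\frac1{\si+1}\int|f|^{2\si+2}dx$. What remains of the pseudo-conformal law is the identity
\begin{equation}\label{eq:pc}
 \frac d{dt}\Big(\frac{\|Ju\|_{L^2}^2}{2t^2}+\int P(u)\,dy+\|H_1^{1/2}u\|_{L^2}^2\Big)
 =-\frac{\|Ju\|_{L^2}^2}{t^3}-\frac\si t\int P(u)\,dy .
\end{equation}
If the transverse energy $\|H_1^{1/2}u\|_{L^2}^2$ were constant, the sum $\ka$ of the other two terms would be $O(t^{-\si})$. We therefore have to show that, up to fast oscillations, the trap releases an energy $o(\ka)$ between the times $T$ and $2T$. No useful relation between $T$ and $\ka$ is known in advance. Averaging over a limited time, as in \cite{BCM}, is thus not enough.

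Since the spectrum of $H_1$ has unit gaps, a resonant exchange of energy involves waves whose relative velocity is at least of order one. Such fast waves have mass $O(\ka)$. When they cross a region of density $\rho$, they change at the relative rate $\rho^\si$. Over one crossing of the whole solution, this adds up to $O(\sup\rho^{\si-1})$, which is small when $\si>1$. The main task is to exclude repeated crossings. The usual interaction Morawetz estimate bounds the total amount of crossing by $\sqrt\ka$, and we need $\ka$.

\subsection{Main results}

\begin{theorem}[Asymptotic completeness]\label{theo:main}
Let $\si>1$ and $u_0\in\Sigma$, and let $u$ solve \eqref{eq:NLSP} with $u_{\mid t=0}=u_0$. There is a unique $u_+$ in the energy space $D(H^{1/2})$ such that, for every $s\in[0,1)$,
\[
 \big\|H^{s/2}(e^{itH}u(t)-u_+)\big\|_{L^2}+\big\|\d_y(e^{itH}u(t)-u_+)\big\|_{L^2}\longrightarrow0\quad\text{as }t\to+\infty .
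\]
If $1<\si\le2$, then for $t\ge1$,
\begin{gather}
 \|Ju(t)\|_{L^2}^2\le Ct^{2-\si},\qquad\int_t^{t+1}\|u(\tau)\|_{L^{2\si+2}}^{2\si+2}d\tau\le Ct^{-\si},\label{eq:decay}\\
 \|e^{itH}u(t)-u_+\|_{L^2}\le Ct^{-(\si-1)/2},\label{eq:rate}
\end{gather}
where $C$ depends on $u_0$ and $\si$. If $\si>(\sqrt{13}-1)/2\approx1.303$, then $u_+\in\Sigma$ and the convergence holds in $\Sigma$.
\end{theorem}

\begin{remark}[Scope]
The second rate in \eqref{eq:decay} is that of linear solutions. We do not prove convergence in the full energy norm for $\si\le(\sqrt{13}-1)/2$, and we do not treat $d\ge3$.
\end{remark}

For a functional $G$ acting on functions of $x$, define its average over one period of the trap,
\[
 G_\av(f)=\frac1{2\pi}\int_0^{2\pi}G(e^{-i\vt H_1}f)\,d\vt .
\]
Theorem~\ref{theo:main} rests on the following estimate, whose constant is independent of the length of the time interval.

\begin{proposition}[Adiabatic law]\label{prop:adia}
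Let $1<\si\le2$ and $E>0$. There exist $\ka_0,C>0$ with the following property. Let $I=[t_1,t_2]$, let $\omega,b\in C^1(I;[1,4])$ be monotone, and let $u\in C(I;D(H^{1/2}))$ solve
\begin{equation}\label{eq:model}
 i\d_tu=\omega(t)H_1u+\tfrac12D^2u+b(t)|u|^{2\si}u .
\end{equation}
Assume that $\|H_1^{1/2}u\|_{L^2}\le E$ and $\|Du\|_{L^2}^2\le\ka\le\ka_0$ on $I$. Then the quantity $\E=\frac12\|Du\|_{L^2}^2+b\int P_\av(u)\,dy$ satisfies
\[
 \Big|\E(t_2)-\E(t_1)-\int_Ib'(t)\int P_\av(u)\,dy\,dt\Big|\le C\ka^{1+(\si-1)/4}.
\]
\end{proposition}

We use the bilinear virial identity of Planchon and Vega \cite{PV}. The idea of applying it to frequency localized densities, corrected by nonlinear terms, is due to Ifrim and Tataru \cite{IT}, who treat small solutions of cubic equations on the line. Here the mass is large, the nonlinearity is not polynomial, and there is an oscillating transverse variable. Our corrections are therefore built differently, from a local mean velocity.

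\subsection{Structure of the paper}
Section~\ref{sec:local} contains estimates which are local in space and time. The corrected conservation laws are constructed in Section~\ref{sec:laws}, and turned into Morawetz estimates in Section~\ref{sec:mor}. Proposition~\ref{prop:adia} is proved in Section~\ref{sec:adia}, and Theorem~\ref{theo:main} in Section~\ref{sec:ac}.

\section{Local estimates}\label{sec:local}

\subsection{Preliminaries}
In Sections~\ref{sec:local}--\ref{sec:adia}, $u\ne0$ is as in Proposition~\ref{prop:adia}. Implicit constants depend only on $\si$ and $E$, and
\[
 \eps=\ka^{(\si-1)/4}.
\]
Outside $I$ we extend $\omega$ by constants, $b$ by zero, and $u$ by the linear flow. Then \eqref{eq:model} and the bounds on $u$ hold on $\R$. We denote by $\vt(t)$ a primitive of $\omega$, and by $db$ the derivative of $b$ as a measure on $\R$. By continuous dependence and persistence of regularity, we may assume $D^2u\in C(\R;L^2)$. This is used only to justify the computations.

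We write $\<f,g\>=\int\bar fg\,dx$ and $\|f\|_x^2=\<f,f\>$; these are functions of $Z=(t,y)$. The symbol $\iint$ stands for integration in $Z$, and $\d=\d_y$. The function $F(f)=|f|^{2\si}f$ is of class $C^3$ because $\si>1$. Without an argument, $F$ and $P$ mean $F(u)$ and $P(u)$. Set
\[
 Q(f)=\RE\<F(f),Df\>,\qquad W(f)=\IM\<Df,DF(f)\>.
\]
For a constant $\xi\in\R$, gauge invariance gives $(\d-i\xi)F(f)=F'(f)(\d-i\xi)f$. Direct computation gives $\IM\<F(f),D^2f\>=-W-\d Q$ and
\begin{equation}\label{eq:frame}
\begin{aligned}
 Q&=(\si+1)\xi P+\RE\<F(f),(D-\xi)f\>,\\
 W&=-\si\xi\,\d P+\IM\<(D-\xi)f,(D-\xi)F(f)\>.
\end{aligned}
\end{equation}
Let $F_\av(f)$ be the mean in $\vt$ of $e^{i\vt H_1}F(e^{-i\vt H_1}f)$. Since $P_\av$ is invariant under $e^{-i\vt H_1}$,
\begin{equation}\label{eq:Pav}
 \d_tP_\av(u)+\d Q_\av(u)+W_\av(u)=2b\IM\<F_\av(u),F\>.
\end{equation}

We use the one-dimensional Strichartz estimates for $H_1$. As $\si\le2$, they include
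\begin{equation}\label{eq:strx}
 \int_0^{2\pi}\|e^{-i\vt H_1}f\|_{L^\infty_x}^{2\si}\,d\vt\lesssim\|f\|_x^{2\si}.
\end{equation}
We also use the Gagliardo--Nirenberg inequality on $\R^2$,
\begin{equation}\label{eq:GN}
 \|f\|_{L^q}^q\lesssim\|f\|_{L^r}^r\big(\|\d_xf\|_{L^2}\|\d_yf\|_{L^2}\big)^{(q-r)/2},\qquad2\le r\le q<\infty .
\end{equation}
It holds on a strip of unit width in $y$ if $\|\d_yf\|_{L^2}$ is replaced by $\|f\|_{L^2}+\|\d_yf\|_{L^2}$. Sobolev embedding in $y$, \eqref{eq:GN} and Duhamel's formula give
\begin{gather}
 \sup\|u\|_x^2\lesssim\sqrt\ka,\qquad\sup_t\|F\|_{L^2}\lesssim\ka^{\si/2},\label{eq:sup}\\
 \|u(t)-e^{-i(\vt(t)-\vt(s))H_1}u(s)\|_{L^2}\lesssim\sqrt\ka\qquad(|t-s|\le2\pi).\label{eq:short}
\end{gather}
On bounded time intervals, $\||u|^{2\si}\|_{L^2_{t,x,y}}\lesssim\eps$. Hence the Strichartz and local smoothing norms of $Du$ are $O(\sqrt\ka)$ there.

Since $\frac d{dt}\frac12\|Du\|_{L^2}^2=b\int W(u)\,dy$, Proposition~\ref{prop:adia} amounts to
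\begin{equation}\label{eq:goal}
 \iint bW(u)-\iint P_\av(u)\,db=O(\eps\ka).
\end{equation}
If $|I|\le2\pi$, the first term is $O(\eps\ka)$ by the bounds just stated. The second is $O(\ka^{(\si+1)/2})$ by \eqref{eq:strx}, \eqref{eq:short} and $\int db=0$. From now on we assume $|I|\ge2\pi$.

\subsection{Local mass and local velocity}
Fix an even cut-off $\psi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Fix an even Schwartz function $\phi_0\ge0$ on $\R^2$, of integral one, with spectrum in the unit ball. For $L\ge1$, set
\[
 \phi=L^{-2}\phi_0(\cdot/L),\qquad w_0=L^{-2}\<\cdot/L\>^{-4},\qquad w=w_0*\phi .
\]
Then $w*w\sim w*\phi\sim w\sim w_0$, and $|\nabla^kw|\lesssim w$. By scaling, $\lambda^{-1}D\psi(D/\lambda)$ is bounded on $L^2(w\,dZ)$ by an absolute constant $c_0$ whenever $\lambda L\ge1$.

Let $N\ge4/(\si-1)$ be an integer and $\Gamma=\max(100,4c_0)$. Put $\lambda_n=\Gamma^{-n-1}$ for $0\le n\le2N+4$, and fix $L=1/\lambda_{2N+4}$. These numbers depend only on $\si$. We shall use the multipliers
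\[
 \psi_n=\psi(D/\lambda_n),\quad\chi_n=1-\psi_n,\quad\Lambda=\<D\>^{1/2},\quad B_n=D\psi_n,\quad C_n=\Lambda\chi_n,
\]
and we call $\Lambda$, $B_n$ and $C_n$ \emph{admissible}. For an admissible $A$, define
\[
 m_A=w*\|Au\|_x^2,\qquad j_A=w*\RE\<Au,DAu\>,\qquad e_A=w*\|DAu\|_x^2,
\]
\[
 \zeta_A=\frac{j_A}{m_A},\qquad\theta_A=e_A-\zeta_A^2m_A=\min_{\xi\in\R}w*\|(D-\xi)Au\|_x^2,
\]
with $\zeta_A=0$ if $m_A=0$. We drop the index when $A=\Lambda$. Thus $m$ is a local mass, $\zeta$ a local velocity, and $\theta$ the kinetic energy in the frame moving at that velocity. Set also
\begin{gather*}
 \Theta=\theta+w*(bP),\qquad\beta=m\Theta,\qquad\nu=\eps m,\qquad\delta=\sqrt{\theta/m},\\
 p=\phi*(bP),\qquad\Pi=\phi*(bP_\av(u)),\\
 \gamma(t)=\int\<t-s\>^{-2}(|db|+|d\omega|)(s),\qquad\varrho=\eps\gamma\,m(m+\theta).
\end{gather*}
The density $\beta$ is the one controlled by the basic Morawetz estimate, and $\varrho$ accounts for the variation of the coefficients. We have $\int\gamma\,dt\lesssim1$. The preliminary bounds give
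\begin{equation}\label{eq:apriori}
 m\lesssim\sqrt\ka,\quad\theta+\zeta^2m\lesssim\ka,\quad\int m\,dy\lesssim1,\quad m_A+\int m_A\,dy\lesssim\ka\quad(A\ne\Lambda).
\end{equation}
Differentiating the kernel, and using $\d\|f\|_x^2=2\RE\<f,(\d-i\xi)f\>$, we find
\begin{equation}\label{eq:deriv}
 |\nabla\zeta|\lesssim\delta,\qquad|\d\theta|\lesssim\theta,\qquad|\d m_A|+|\d^2m_A|\lesssim\sqrt{m_A\theta_A}.
\end{equation}
The minimality of $\theta$ gives $w_0*\Theta\lesssim\Theta$.

\smallbreak\noindent{\bf Convention.} Pointwise estimates are proved at a fixed point $Z_0=(t_0,y_0)$. Inside operators, $\zeta$ then stands for the constant $\zeta(Z_0)$, and
\[
 z=(D-\zeta)u,\qquad z_F=(D-\zeta)F,\qquad\text{so that }|z_F|\lesssim|u|^{2\si}|z| .
\]
We write $[f]_q\lesssim M$ if, for some fixed exponent $k$ and all unit squares $S\subset\R^2_{t,y}$,
\[
 \|f\|_{L^q(S\times\R_x)}\lesssim M\<\operatorname{dist}(S,Z_0)\>^k .
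\]
We define $[f]_\infty$ in the same way from $L^\infty_{t,y}L^2_x$, and $[f]$ from
\[
 L^\infty_tL^2_{x,y}\cap L^4_{t,x,y}\cap L^4_{t,y}L^2_x .
\]
These bounds obey H\"older's inequality, and can be integrated against a Schwartz function centered at $Z_0$. For $1<q<\infty$, they are preserved by Fourier multipliers in $y$ with symbols in the class $S^0$, and by their translates in frequency. Such multipliers are also bounded on $L^2(w\,dZ)$. Since $\Lambda^{-1}\phi\Lambda$ has order zero and rapidly decaying coefficients,
\begin{equation}\label{eq:half}
 |\phi*\<\Lambda f,\Lambda^{-1}g\>|\lesssim[f]_q[g]_{q'},\qquad1<q<\infty .
\end{equation}

\begin{lemma}\label{lem:str}
If $i\d_tf=\omega H_1f+\frac12D^2f+G$, then $[f]\lesssim(w*\|\Lambda f\|_x^2)^{1/2}+[G]_{4/3}$. Moreover,
\begin{gather*}
 [u]^2\lesssim m,\quad[z]^2\lesssim\theta,\quad[u]_\infty^2\lesssim m+\theta,\quad[|u|^{2\si}]_2\lesssim\eps[u]_4^2\lesssim\nu,\quad[z_F]_{4/3}\lesssim\nu\sqrt\theta,\\
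 [bF]_2^2+[b|u|^{2\si+2}]_1\lesssim\min(\Theta,\nu m),\qquad[bF]_{4/3}^2\lesssim\nu\min(\Theta,\nu m),
\end{gather*}
and $w*(bP)\lesssim\eps\sqrt\ka\,m$.
\end{lemma}

\begin{proof}
By Mehler's formula, the linear flow satisfies the two-dimensional Strichartz estimates locally in time. It also satisfies the $L^2_x$-valued Strichartz and local smoothing estimates in $y$. Multiply $f$ by a cut-off adapted to $S$. The commutator is compactly supported, and its $L^2_{t,x}H^{-1/2}_y$ norm is controlled by the weighted $L^2$ norm of $\Lambda f$. The first claim follows from the dual smoothing estimate and the Christ--Kiselev lemma \cite{CK}.

By \eqref{eq:GN} on a strip, with $(r,q)=(4,4\si)$, and by \eqref{eq:sup}, we have $\||u|^{2\si}\|_{L^2}\lesssim\eps\|u\|_{L^4}^2\lesssim\eps$ over every unit square. So the source can be absorbed when the first claim is applied to $u$ and to $z$. The remaining bounds follow from Sobolev embedding in $y$, from \eqref{eq:GN} with $(r,q)=(2\si+2,4\si+2)$, and from H\"older's inequality, writing $|F|=|u|^{\si+1}|u|^\si$. For the last one, use $w*(m^2)\lesssim\sqrt\ka\,m$.
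\end{proof}

In particular, the $\phi$-average of $\int|u|^{2\si}|f||g|\,dx$ is $O(\nu[f][g])$. The same holds for the average of this expression over a period of the trap, by \eqref{eq:strx} and $\|u\|_x^{2\si}\lesssim\eps\|u\|_x^2$.

\subsection{Averaging over a period of the trap}

\begin{lemma}\label{lem:osc}
Let $\K(\vt,t)$ be $2\pi$-periodic with mean zero in $\vt$, and have spectrum in $[-\frac12,\frac12]$ in $t$. Then, for an absolute exponent $k$,
\[
 \Big|\int b(t)\K(\vt(t),t)\,dt\Big|\lesssim\gamma(t_0)\int\!\!\int_0^{2\pi}\<t-t_0\>^k|\K(\vt,t)|\,d\vt\,dt .
\]
\end{lemma}

\begin{proof}
Write the integral as $\int(b/\omega)\K(\vt,t(\vt))\,d\vt$. Replace $b/\omega$ by its value at $t_0$, and $t(\vt)$ by its affine approximation at $\vt_0=\vt(t_0)$. The resulting integral vanishes: expand in Fourier series in $\vt$ and use $\omega\ge1$. Each replacement changes the quantity concerned by $O(\gamma(t_0)\<\vt-\vt_0\>^3)$. Finally, a reproducing kernel bounds the weighted suprema in $t$ of $\K$ and $\d_t\K$ by the weighted $L^1_t$ norm of $\K$.
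\end{proof}

\begin{lemma}\label{lem:plane}
We have $p+\Pi\lesssim\min(\Theta,\nu m)$, and
\[
 |\phi*(b^2\IM\<F_\av(u),F\>)|\lesssim\eps\beta,\qquad\delta\,|p-\Pi|\lesssim\eps\beta+\varrho .
\]
\end{lemma}

\begin{proof}
We already know that $p\lesssim\Theta$ and $p+\Pi\lesssim\nu m$. If $\theta>m$, the claims follow from this and from $[F_\av(u)]_2\lesssim\eps\theta\sqrt m$, $[bF]_2\lesssim m$. Assume $\theta\le m$, so that $\Theta\lesssim m$. We compare $u$ with a plane wave.

Let $u^\flat=\psi(D-\zeta)u$. Then $[u-u^\flat]_4+[u-u^\flat]_\infty\lesssim\sqrt\theta$, and
\[
 (i\d_t-\omega H_1-\tfrac12\zeta^2)u^\flat=\tfrac12(D+\zeta)\psi(D-\zeta)z+b\psi(D-\zeta)F=:G_1+G_2 .
\]
On the spectrum of $u^\flat$ we have $\Lambda^2\sim\<\zeta\>$. So Bernstein's inequality gives, for fixed $y$ and on unit time intervals,
\[
 \|u^\flat\|_{L^2_{t,x}}^2\lesssim m/\<\zeta\>,\qquad\|G_1\|_{L^2_{t,x}}^2\lesssim\<\zeta\>\theta,\qquad\|G_2\|_{L^{4/3}_{t,x}}^2\lesssim\nu\Theta,
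\]
with polynomial growth away from $Z_0$, as in our convention. Apply the Strichartz estimates in $x$ on subintervals of length $l=\min(1,(\delta\<\zeta\>)^{-1})$, and sum. The result is bounded by $m/(l\<\zeta\>)+l\<\zeta\>\theta+\nu\Theta$, hence
\[
 [u]_4^2+[u]_\infty^2\lesssim\mu:=m/\<\zeta\>+\sqrt{m\Theta}\lesssim m .
\]
Define
\[
 u^0=e^{i\zeta(y-y_0)-i\zeta^2(t-t_0)/2}e^{-i(\vt(t)-\vt(t_0))H_1}u^\flat(Z_0).
\]
It obeys the same bounds as $u$. Also $|u^0|^2\lesssim\ka^{1/4}$, because $u^\flat(Z_0)$ is $O(\ka^{1/4})$ in $L^2_x$ and $O(1)$ in $D(H_1^{1/2})$. Hence $[|u|^{2\si}+|u^0|^{2\si}]_2\lesssim\eps\mu$. Duhamel's formula gives
\[
 [u-u^0]_4^2+[u-u^0]_\infty^2\lesssim d^2:=\min(\mu,\<\zeta\>\Theta).
\]
Whichever of the two terms dominates in $\mu$, we have
\begin{equation}\label{eq:mud}
 \mu d^2\lesssim m\Theta .
\end{equation}

The number $P_*=P_\av(u^0)$ is constant, and $P_*\lesssim\nu m$. Integrate
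\[
 |u^0|^{2\si+2}\lesssim|u|^{2\si+2}+|u-u^0|^{2\si+2}
\]
over a full period of the trap contained in $I$, as close as possible to $t_0$, and over a unit interval around $y_0$. This gives $bP_*\lesssim\Theta+\eps\mu d^2\lesssim\Theta$, again with polynomial growth away from $Z_0$. Since $P_\av(u-u^0)\lesssim\eps\mu d^2$ by \eqref{eq:strx}, we get $\Pi\lesssim\Theta$.

The function $F_\av(u^0)$ is a plane wave of the same form as $u^0$. The Strichartz estimate in $x$ and its dual give $[bF_\av(u^0)]_4^2\lesssim\nu\Theta$. So its pairing with $bF$ is $O(\nu\Theta)$. By \eqref{eq:strx}, $[F_\av(u)-F_\av(u^0)]_2\lesssim\eps\mu d$. Its pairing with $bF$ is $O(\eps\mu d\sqrt\Theta)=O(\eps\beta)$.

Finally, replacing $u$ by $u^0$ changes $p-\Pi$ by $O(\eps\mu^{3/2}d)$, and $\delta\mu^{3/2}d\lesssim\beta$ by \eqref{eq:mud}. For $u^0$, the difference $p-\Pi$ is $O(\gamma P_*)=O(\varrho)$ by Lemma~\ref{lem:osc}.
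\end{proof}

\section{Corrected conservation laws}\label{sec:laws}

Let $A$ be admissible, with symbol $A(\xi)$. Set
\[
 \rho_0=\|Au\|_x^2,\qquad\rho_1=\RE\<Au,DAu\>,\qquad\rho_2=\|DAu\|_x^2-\tfrac14\d^2\rho_0 .
\]
Then $\d_t\rho_i+\d\rho_{i+1}=bs_i$ for $i=0,1$, where
\[
 s_0=2\IM\<Au,AF\>,\qquad s_1=\IM\<DAu,AF\>+\IM\<Au,DAF\>.
\]
The sources $S_i=\phi*(bs_i)$ contain terms which are linear in $z$. They describe the acceleration of a plane wave by the pressure, and are not controlled by $\beta$. We now remove them. Write $a_0(\xi)=A(\xi)^2$ and $a_1(\xi)=\xi A(\xi)^2$.

\begin{proposition}\label{prop:laws}
For $i=0,1$ there are functions $\varpi_i$ and $r_i$ such that
\begin{align*}
 \eta_i&=\phi*\rho_i+\tilde\eta_i,&\tilde\eta_i&=a_i''(\zeta)\Pi,\\
 q_i&=\phi*\rho_{i+1}+\tilde q_i,&\tilde q_i&=\si a_i'(\zeta)p+\zeta a_i''(\zeta)\Pi+\varpi_i
\end{align*}
satisfy $\d_t\eta_i+\d q_i=r_i$, with
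\[
 |r_i|\lesssim\eps\beta+\varrho,\qquad|\varpi_1|+\<\zeta\>|\varpi_0|\lesssim\min\big(\nu\sqrt{m\theta},\sqrt\nu\,\Theta\big).
\]
Where $\zeta\notin\supp A$, the corrections $\tilde\eta_i,\tilde q_i$ vanish and $r_i=S_i$.
\end{proposition}

\begin{proof}
\emph{Step 1: the sources.} Write $A(\xi)=A(\zeta)+(\xi-\zeta)A_1(\xi)$. Set
\[
 \alpha_0(\xi,\zeta)=2A(\xi)A(\zeta),\qquad\alpha_1(\xi,\zeta)=(\xi+\zeta)A(\xi)A(\zeta),
\]
and expand
\[
 \alpha_i(\xi,\zeta)=2a_i(\zeta)+a_i'(\zeta)(\xi-\zeta)+(\xi-\zeta)^2T_i(\xi,\zeta).
\]
If $|\xi-\zeta|\le\<\zeta\>/2$, use Taylor's formula; otherwise use $|\xi-\zeta|\sim\<\xi\>+\<\zeta\>$. This shows that the following symbols in $\xi$ are bounded in $S^0$, uniformly in $\zeta$:
\[
 \<\xi\>^{1/2}A_1,\quad\<\zeta\>^{1/2}A_1,\quad\<\zeta\>T_0,\quad T_1,\quad\d_\zeta T_i .
\]
For a real symbol $g$, let $\mathcal L[g]=\IM\<g(D)u,F\>+\IM\<u,g(D)F\>$. Then $\mathcal L[1]=0$ and $\mathcal L[\xi]=-\si\d P$. Substituting $Au=A(\zeta)u+A_1z$ and $AF=A(\zeta)F+A_1z_F$, we obtain
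\begin{align*}
 s_0&=\mathcal L[\alpha_0]+2\IM\<A_1z,A_1z_F\>,\\
 s_1&=\mathcal L[\alpha_1]+2\zeta\IM\<A_1z,A_1z_F\>+\IM\<Az,A_1z_F\>+\IM\<A_1z,Az_F\>.
\end{align*}
Furthermore, with $T=T_i(D,\zeta)$,
\[
 \mathcal L[(\xi-\zeta)^2T_i]=\d\ell^\zeta+\IM\<Tz,z_F\>+\IM\<z,Tz_F\>,\qquad\ell^\zeta=\RE\<Tz,F\>-\RE\<u,Tz_F\>.
\]
By \eqref{eq:half}, each term containing both $z$ and $z_F$ contributes $O(\nu\theta)$ to $S_i$.

We claim that for any Schwartz kernel $\Phi$,
\begin{equation}\label{eq:ell}
 |\Phi*(b\ell^\zeta)|\lesssim\<\zeta\>^{i-1}\min\big(\nu\sqrt{m\theta},\sqrt\nu\,\Theta\big).
\end{equation}
Only the second bound for $\<u,Tz_F\>$ is not immediate from Lemma~\ref{lem:str}. Replace $u$ there by $u^1=e^{i\zeta(y-y_0)}u(t,x,y_0)$. As $[u-u^1]_4\lesssim\sqrt\theta$, the error is $O(\nu\theta)$. The operator $T$ maps the product of $u^1$ and a Schwartz function to another such product. It remains to integrate $b|u^1||z_F|\lesssim b|F||z|+|u|^{2\si}|u-u^1||z|$, and \eqref{eq:ell} follows.

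Since $|\d p|\lesssim\sqrt\nu\,\Theta$ and $\<\zeta\>\sqrt\nu\lesssim1$, we obtain the rough bound
\begin{equation}\label{eq:rough}
 |S_i|\lesssim\Theta .
\end{equation}
Now let $\ell_i(Z)$ be the value of $\phi*(b\ell^\zeta)(Z)$ at $\zeta=\zeta(Z)$. The derivative of $\ell^\zeta$ in the parameter is an expression of the same form, plus $\RE\<u,TF\>-\RE\<Tu,F\>$. The latter does not change if we subtract the constant $T_i(\zeta,\zeta)$ from $T$, so it also contains a factor $z$ or $z_F$. Hence $\phi*(b\,\d_\zeta\ell^\zeta)=O(\nu\sqrt{m\theta})$. With $|\d\zeta|\lesssim\delta$, we conclude that
\begin{equation}\label{eq:source}
 S_i=-\d\big(\si a_i'(\zeta)p-\ell_i\big)+\si a_i''(\zeta)\,p\,\d\zeta+O(\nu\theta).
\end{equation}

\emph{Step 2: the equations for $\Pi$ and $\zeta$.} Let $k=\phi*(bQ_\av(u))-(\si+1)\zeta\Pi$. By \eqref{eq:frame} and the Cauchy--Schwarz inequality, $|k|\lesssim\sqrt{\Pi\nu\theta}$. Multiply \eqref{eq:Pav} by $b$ and convolve with $\phi$. Then \eqref{eq:frame} and Lemma~\ref{lem:plane} give
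\begin{equation}\label{eq:Pi}
 \d_t\Pi+\d(\zeta\Pi+k)+\si\Pi\,\d\zeta=O(\eps\beta+\varrho).
\end{equation}
Here we used $|\phi*(P_\av(u)\,db)|\lesssim\gamma\eps[u]_\infty^2[u]^2\lesssim\varrho$.

Next convolve the two balance laws for $A=\Lambda$ with $w$. By \eqref{eq:rough} and \eqref{eq:deriv},
\[
 m(\d_t+\zeta\d)\zeta=-\d\theta+\tfrac14\d^3m+w_0*S_1-\zeta\,w_0*S_0=\tfrac14\d^3m+O(\<\zeta\>\Theta).
\]
Put $g=a_i''$, so that $|g|\lesssim\<\xi\>^{i-1}$ and $|g'|\lesssim\<\xi\>^{i-2}$. We have $\Pi/m\lesssim\nu$ and $|\d(g'(\zeta)\Pi/m)|\lesssim\nu\delta$. Therefore
\begin{equation}\label{eq:zeta}
 g'(\zeta)\Pi\,(\d_t+\zeta\d)\zeta=\d\Big(\frac{g'(\zeta)\Pi}{4m}\,\d^2m\Big)+O(\eps\beta).
\end{equation}

\emph{Step 3: cancellation.} Multiply \eqref{eq:Pi} by $g(\zeta)$ and use \eqref{eq:zeta}, together with $k\,\d\zeta=O(\nu\theta)$. Add the result to the balance law with source \eqref{eq:source}. This gives $\d_t\eta_i+\d q_i=r_i$ with
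\[
 \varpi_i=g(\zeta)k-\ell_i-\frac{g'(\zeta)\Pi}{4m}\,\d^2m,\qquad r_i=\si g(\zeta)(p-\Pi)\,\d\zeta+O(\eps\beta+\varrho).
\]
The stated bounds follow from Lemma~\ref{lem:plane} and \eqref{eq:ell}. The last assertion is clear from the construction.
\end{proof}

\section{Morawetz estimates}\label{sec:mor}

\subsection{The interaction inequality}
For admissible $A$ and $B$, define
\[
 \M(A,B)=\int(w*\phi)(Z')\iint\big\|\d_y\big(Au(Z+Z')\otimes\overline{Bu}(Z)\big)\big\|_{L^2_{x,x'}}^2\,dZ\,dZ',
\]
\[
 \D(A,B)=m_Ae_B+e_Am_B-2j_Aj_B=m_A\theta_B+\theta_Am_B+m_Am_B(\zeta_A-\zeta_B)^2 .
\]
Expanding the square and using $w*\phi\sim w*w$, we get
\begin{equation}\label{eq:MD}
 \M(A,B)\sim\iint\big(\D(A,B)+\tfrac12\d m_A\,\d m_B\big).
\end{equation}
In view of \eqref{eq:deriv}, it follows that
\begin{equation}\label{eq:MD2}
 \iint m_A\theta_A\lesssim\M(A,A),\qquad\iint\D(A,B)\lesssim\M(A,B)+\sqrt{\M(A,A)\M(B,B)}.
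\end{equation}
Define the set where the local velocity is not small, and the local size of the fast waves:
\[
 \Omega_n=\{Z:|\zeta(Z)|>\lambda_n/2\},\qquad h_n=w*\|\<D\>C_nu\|_x^2 .
\]
By \eqref{eq:apriori},
\begin{equation}\label{eq:Omega}
 \<\zeta\>^2m\lesssim\ka\ \text{ on }\Omega_n,\qquad\iint\varrho\lesssim\eps\sqrt\ka,\qquad\iint_{\Omega_n}\varrho\lesssim\eps\ka .
\end{equation}
For the law associated with $A$, let $N_i^A=\sup_t\|\eta_i\|_{L^1_y}$ and $R_i^A=\iint|r_i|$. From \eqref{eq:half} with $q=2$ and from $\Pi\lesssim\eps m^2$,
\begin{equation}\label{eq:N}
 N_0^\Lambda\lesssim1,\qquad N_1^\Lambda+N_i^{B_n}\lesssim\sqrt\ka,\qquad N_i^{C_n}\lesssim\ka .
\end{equation}

\begin{lemma}\label{lem:inter}
The integral $\iint\beta$ is finite. For admissible $A$ and $B$,
\begin{multline*}
 \M(A,B)+\iint\big(A(\zeta)^2m_B+B(\zeta)^2m_A\big)p\\
 \lesssim\sum_{i=0,1}\big(N_i^AN_{1-i}^B+R_i^AN_{1-i}^B+N_i^AR_{1-i}^B\big)+\iint\big(|c_{A,B}|+|c_{B,A}|\big)+\eps\ka_*\iint\beta .
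\end{multline*}
Here $\ka_*=\ka$ if $A$ or $B$ is one of the $C_n$, and $\ka_*=\sqrt\ka$ otherwise. The function $c_{A,B}$ vanishes where $\zeta\notin\supp A$, and
\[
 |c_{A,B}|\lesssim\sqrt\eps\,(\sqrt{m_B}+m)\beta,\qquad|c_{A,C_n}|\lesssim\eps\sqrt\ka\,mh_n\ \text{ where }|\zeta|\le1 .
\]
\end{lemma}

\begin{proof}
For two balance laws $(\eta,q,r)$ and $(\eta',q',r')$,
\[
 \frac d{dt}\int_{y>y'}\eta(y)\eta'(y')\,dy\,dy'=\int(q\eta'-\eta q')\,dy+\int_{y>y'}\big(r(y)\eta'(y')+\eta(y)r'(y')\big)dy\,dy' .
\]
Apply this to the law $i=1$ for $A$ and a space-time translate of the law $i=0$ for $B$. Add the identity in which $A$ and $B$ are exchanged, average over the translation with weight $w_0$, and integrate in time. After an integration by parts in $y$, the terms without corrections add up to $\M(A,B)$; this is the identity of \cite{PV}.

Doing this first for the uncorrected laws, whose sources are integrable because $I$ is compact, shows that $\M(A,B)<\infty$. Hence $\iint\beta<\infty$, and the integrals below converge.

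The terms which are linear in the corrections for $A$ are
\begin{equation}\label{eq:cross}
 m_B\tilde q_1-j_B(\tilde\eta_1+\tilde q_0)+(e_B-\tfrac14\d^2m_B)\tilde\eta_0 .
\end{equation}
Write $j_B=\zeta m_B+j^\circ$ and $e_B=\zeta^2m_B+2\zeta j^\circ+e^\circ$. Then $m_B\lesssim m$, $e^\circ\lesssim\theta$, and $|j^\circ|+|\d^2m_B|\lesssim\sqrt{m_B\theta}$. Since $a_1=\xi a_0$, the expression \eqref{eq:cross} equals $\si A(\zeta)^2m_Bp+c_{A,B}$, with
\[
 c_{A,B}=m_B(\varpi_1-\zeta\varpi_0)-j^\circ\big(a_0'(\zeta)(2\Pi+\si p)+\varpi_0\big)+(e^\circ-\tfrac14\d^2m_B)\,a_0''(\zeta)\Pi .
\]
The first bound on $c_{A,B}$ follows from Proposition~\ref{prop:laws} and from $p+\Pi\lesssim\min(\nu m,\sqrt{\nu m\Theta})$. For the second, use \eqref{eq:cross} directly. The corrections are $O(\eps\sqrt\ka\,m)$, and their coefficients are $O(h_n)$.

It remains to consider products of two corrections, evaluated at two points and weighted by $w_0$. Every correction is $O(\eps\sqrt\ka\,m)$, and $O(\eps\ka m)$ on $\Omega_n$. Every correction is also $O(\Theta)$, except possibly $\tilde q_1$ where $|\zeta|\ge1$. No product contains two factors $\tilde q_1$, and the corrections for $C_n$ are supported in $\Omega_n$. So we can always bound one factor by $\eps\ka_*m$ and the other by $\Theta$. Since $w_0*m\lesssim m$, this gives the last term.
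\end{proof}

\subsection{Slow and fast waves}

\begin{lemma}\label{lem:geom}
Outside $\Omega_n$, we have $h_n\lesssim\theta$ and $mh_n\lesssim\D(C_n,\Lambda)$. On $\Omega_n$,
\[
 \beta\lesssim\D(C_{n+1},\Lambda)+m_{C_{n+1}}\,w*(bP).
\]
\end{lemma}

\begin{proof}
For any admissible $C$, set $e^\circ=w*\|Cz\|_x^2$. Then $\D(C,\Lambda)=m_C\theta+me^\circ$. Outside $\Omega_n$, the operator $D-\zeta$ is elliptic on $\supp\chi_n$, which gives the first two claims.

On $\Omega_n$, take $C=C_{n+1}$. Ellipticity on $\supp\psi_{n+1}$ gives $m\lesssim m_C+\theta/\zeta^2$. If $\theta\ll\zeta^2m$, then $m\lesssim m_C$, and so $m\theta\lesssim\D(C,\Lambda)$.

Suppose on the contrary that $\zeta^2m\lesssim\theta$. We have
\[
 |\zeta|\sqrt m\le\sqrt{e_\Lambda}\le c_0\lambda_{n+1}\sqrt m+\sqrt{e_C},\qquad c_0\lambda_{n+1}\le|\zeta|/2 .
\]
Thus $\zeta^2m\lesssim e^\circ+\zeta^2m_C$. Since $\theta\lesssim e^\circ+\zeta^2m$, we get $m\theta\lesssim me^\circ+\zeta^2m\,m_C\lesssim\D(C,\Lambda)$ again.

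Finally, $m\,w*(bP)\lesssim m_C\,w*(bP)+\theta\,w*(bP)$, and the last term is $O(m\theta)$.
\end{proof}

Where the local velocity is small, the sources for the fast waves are much smaller than $\eps\beta$. Set
\[
 \mathfrak e_n=\eps\,mh_{n+1}+\eps\big(\beta\,m_{B_{n+1}}h_n\big)^{1/2}+\eps\sqrt\ka\,\beta .
\]

\begin{lemma}\label{lem:leak}
Outside $\Omega_{n+1}$, the sources $S_0,S_1$ associated with $A=C_n$ satisfy
\[
 |S_0|+|S_1|+\big|\phi*\big(b(W(u)-W(\psi_nu))\big)\big|\lesssim\mathfrak e_n .
\]
\end{lemma}

\begin{proof}
Let $v=\psi_{n+1}u$ and $B=B_{n+1}$. Lemma~\ref{lem:str}, the ellipticity of $D-\zeta$ and \eqref{eq:apriori} give
\begin{equation}\label{eq:hi}
 [\<D\>\chi_ku]_4^2\lesssim h_k+\nu^2\theta\quad(k=n,n+1),\qquad[Dv]_4^2\lesssim m_B+\ka\nu^2 .
\end{equation}
The function $M=|u|+|\psi_nu|+|v|+|Dv|$ satisfies $[M^{2\si}]_2\lesssim\nu$, by \eqref{eq:GN}. Moreover $|v|^{2\si-2}\lesssim\eps$.

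Choose $\xi\in\{0,\zeta\}$ giving the better of the two available bounds for $(D-\xi)v$, and set $v^0=e^{i\xi(y-y_0)}v(t,x,y_0)$. Then
\[
 [v-v^0]_4^2+[(D-\xi)v]_4^2\lesssim\min(\theta,m_B+\ka\nu^2)\le\sqrt{\theta(m_B+\ka\nu^2)} .
\]
Call \emph{remainder} any function bounded by a multiple of
\[
 (|v|+|v^0|)^{2\si-1}\big(|v-v^0|+|(D-\xi)v|\big)^2 .
\]
A remainder is $O(\eps\sqrt{m\theta(m_B+\ka\nu^2)})$ in $[\cdot]_{4/3}$. By \eqref{eq:hi}, $m_B\lesssim\ka$ and $h_n\lesssim\theta$, its pairing with $\chi_nu$ or $D\chi_nu$ is
\[
 O\big(\eps\sqrt{m\theta}\,(m_Bh_n+\ka\nu^2\theta)^{1/2}\big)=O(\mathfrak e_n).
\]
Modulo remainders, we may replace $F(v)$ by $F(v^0)+F'(v^0)(v-v^0)$. We may also replace $F'(v)$ by $F'(v^0)$ whenever it acts on a multiple of $(D-\xi)v$. The functions so obtained have $y$-spectrum in $[-3\lambda_{n+1},3\lambda_{n+1}]$. They are annihilated by $\chi_n$, even after multiplication by $\phi$.

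By \eqref{eq:half}, $|S_i|\lesssim[\<D\>\chi_nu]_4[\<D\>\chi_nF]_{4/3}$. By the preceding paragraph, the contribution of $F(v)$ is $O(\mathfrak e_n)$. The difference $F-F(v)$ and its $y$-derivative are bounded by $M^{2\si}(|u-v|+|D(u-v)|)$. So this difference contributes $O(\nu(h_{n+1}+\nu^2\theta))=O(\mathfrak e_n)$.

For the last term, expand $W(u)$ and $W(\psi_nu)$ to first order at $v$. As $F\in C^3$, the errors are bounded by $\int M^{2\si}(|g|^2+|Dg|^2)\,dx$, with $g=\chi_{n+1}u$ or $g=\psi_n\chi_{n+1}u$. They contribute $O(\mathfrak e_n)$. There remains the differential of $W$ at $v$, applied to $\chi_nu$. Compute it from \eqref{eq:frame}, with the value of $\xi$ chosen above, and put the derivative in $\xi\,\d P$ on $\phi$. The term containing $F''(v)$ is a remainder paired with $\chi_nu$. Since $F'(v)$ is symmetric for the real scalar product, the replacements above apply to all the other terms.
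\end{proof}

\subsection{The crossing estimate}

\begin{proposition}\label{prop:mor}
We have
\[
 \iint\beta\lesssim\sqrt\ka,\qquad\iint m_{B_0}\theta_{B_0}\lesssim\ka,\qquad\iint_{\Omega_2}\beta\lesssim\ka,\qquad\iint_{\Omega_1^c}\mathfrak e_0\lesssim\eps\ka .
\]
\end{proposition}

\begin{proof}
Since $\phi*m_A\sim m_A\sim w*m_A$, we have $\iint m_Ap\sim\iint m_A\,w*(bP)$. Apply Lemma~\ref{lem:inter} to $(\Lambda,\Lambda)$. By \eqref{eq:MD2}, \eqref{eq:Omega} and \eqref{eq:N},
\[
 \iint\beta\lesssim\sqrt\ka+\sqrt\eps\iint\beta .
\]
This proves the first bound, and shows that $R_i^A\lesssim\eps\sqrt\ka$ for all $A$. The lemma applied to $(B_0,B_0)$ then gives the second bound.

For the last two, set
\[
 X_n=\iint\big(\D(C_n,\Lambda)+m_{C_n}\,w*(bP)\big),\qquad Y=\ka+X_{n+1}+X_{n+2},\qquad R=R_0^{C_n}+R_1^{C_n}.
\]
We know that $X_n\lesssim\iint\beta\lesssim\sqrt\ka$. By Lemma~\ref{lem:geom} and $h_n\lesssim h_{n+1}$,
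\[
 \iint_{\Omega_{n+1}}\beta+\iint_{\Omega_{n+1}^c}m(h_n+h_{n+1})\lesssim Y .
\]
Apply Lemma~\ref{lem:inter} to three pairs. For the first pair, use the second bound on $c_{B_{n+1},C_n}$ outside $\Omega_{n+1}$. We obtain
\begin{align}
 \M(B_{n+1},C_n)&\lesssim\sqrt\ka\,(Y+R),\label{eq:BC}\\
 \M(C_n,C_n)&\lesssim\sqrt\ka\,(\ka+R+\sqrt\eps\,Y),\label{eq:CC}\\
 \M(C_n,\Lambda)+\iint m_{C_n}p&\lesssim\ka+R .\label{eq:CL}
\end{align}
Write $B=B_{n+1}$ and $C=C_n$. The tensor products appearing in $\M(B,C)$ have $y$-spectrum away from the origin. So Plancherel's theorem gives $\iint m_Bm_C\lesssim\M(B,C)$. Using \eqref{eq:MD} and $e_B\lesssim m_B$, we get the same bound for $\iint m_Be_C$, hence for $\iint m_Bh_n$. By \eqref{eq:BC} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:en}
 \iint_{\Omega_{n+1}^c}\mathfrak e_n\lesssim\eps Y+\eps\sqrt{\ka(Y+R)}.
\end{equation}
Estimate the errors $r_i$ for $C_n$ by Proposition~\ref{prop:laws} on $\Omega_{n+1}$, and by Lemma~\ref{lem:leak} elsewhere. This gives $R\lesssim\eps(Y+R)$, so $R\lesssim\eps Y$. Now \eqref{eq:MD2}, \eqref{eq:CC} and \eqref{eq:CL} yield
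\[
 X_n\lesssim\ka+\sqrt\eps\,(X_{n+1}+X_{n+2}).
\]
Iterate this $N$ times, starting from the bound $\sqrt\ka$. As $\eps^{N/2}\le\sqrt\ka$, we find $X_n\lesssim\ka$ for $n\le3$. Lemma~\ref{lem:geom} and \eqref{eq:en} complete the proof.
\end{proof}

\section{The adiabatic law}\label{sec:adia}

We now prove \eqref{eq:goal}. Its left hand side equals $\iint\phi*\mathcal X$, where
\[
 \mathcal X=b\big(W(u)+\d_tP_\av(u)+\d Q_\av(u)\big).
\]
We split this integral with the cut-off $\chi=\psi(4\zeta/\lambda_1)$. It vanishes on $\Omega_1$. The functions $1-\chi$ and $\nabla\chi$ are supported in $\Omega_2$, and $|\nabla\chi|\lesssim\delta$. By Proposition~\ref{prop:mor} and \eqref{eq:Omega}, each of the densities
\begin{equation}\label{eq:ok}
 \mathbf 1_{\Omega_2}(\eps\beta+\varrho),\qquad\mathbf 1_{\Omega_1^c}\,\mathfrak e_0,\qquad\eps\,m_{B_0}\theta_{B_0}
\end{equation}
has integral $O(\eps\ka)$. We call \emph{acceptable} any term bounded by them.

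\subsection{Large local velocity}
By \eqref{eq:Pav}, \eqref{eq:frame} and Lemma~\ref{lem:plane},
\[
 \phi*\mathcal X=-\si\zeta\,\d(p-\Pi)+O(\eps\beta).
\]
Multiply by $1-\chi$ and integrate by parts in $y$. The first term becomes $O(\mathbf 1_{\Omega_2}\delta|p-\Pi|)$, which is acceptable by Lemma~\ref{lem:plane}.

\subsection{Small local velocity: reduction to the slow part}
Here $Z_0\notin\Omega_1$. Let $D_t=i\d_t$, and introduce the self-adjoint operator
\[
 \mathcal P=e^{-i\vt(t)H_1}\,\psi(D_t/\lambda_0)\,\psi_0\,e^{i\vt(t)H_1}.
\]
Set $u_s=\mathcal Pu$, $u_f=\psi_0u-u_s$ and $G=\mathcal P(bF)$. Then
\[
 \dot u_s:=(\d_t+i\omega H_1)u_s=-i\big(\tfrac12D^2u_s+G\big).
\]
After conjugation by $e^{i\vt(t)H_1}$, the function $u_f$ is obtained from $bF$ by the multiplier
\[
 \frac{(1-\psi(\tau/\lambda_0))\,\psi(\xi/\lambda_0)}{\tau-\xi^2/2}.
\]
The denominator does not vanish on the support, and the kernel is bounded and rapidly decaying. Put $\mathfrak f^2=\nu\min(\Theta,\nu m)$. The Strichartz estimates in $x$ and Lemma~\ref{lem:str} give
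\begin{equation}\label{eq:uf}
 [u_f]+[G]+[G]_\infty\lesssim\mathfrak f,\qquad[(D-\zeta)u_f]\lesssim\nu\sqrt\theta,\qquad[u-u_s]\lesssim\sqrt\Theta .
\end{equation}
Likewise, $[u_s]^2+[u_s]_\infty^2\lesssim m$ and $[(D-\zeta)u_s]^2\lesssim\theta$. We also have $\|u_s\|_x^2\lesssim\sqrt\ka$ and, by Bernstein's inequality in $y$, $\|H_1^{1/2}u_s\|_x\lesssim1$. Hence $|e^{-i\vt H_1}u_s|^{2\si-2}\lesssim\eps$ for every $\vt$.

We replace $\mathcal X$ by
\[
 \mathcal X_s=b\big(W(u_s)+\d_tP_\av(u_s)+\d Q(u_s)\big),
\]
in which the last term is no longer averaged. There are three differences to estimate.

\emph{The term $W$.} Replacing $u$ by $\psi_0u$ is acceptable by Lemma~\ref{lem:leak}. To pass from $\psi_0u$ to $u_s$, use \eqref{eq:frame} with $\xi=\zeta$. By \eqref{eq:uf}, the $\phi$-average of the last term in \eqref{eq:frame} changes by $O(\nu^2\theta)$. For the other term, write $\d P(f)=2\RE\<F(f),(\d-i\zeta)f\>$ and note that $[bF(\psi_0u)]_{4/3}^2\lesssim\nu\Theta$. The change is then $O(|\zeta|\nu^{3/2}\Theta)$. Both errors are $O(\eps\sqrt\ka\,\beta)$, by \eqref{eq:apriori}.

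\emph{The time derivative.} Let $\Delta=P_\av(u)-P_\av(u_s)$, and write $b\,\d_t\Delta=\d_t(b\Delta)-\Delta\,db$. We have $\phi*(b\Delta)=O(\nu\sqrt{m\Theta})$. So moving $\d_t$ onto $\chi$ produces $O(\mathbf 1_{\Omega_2}\eps\beta)$. By \eqref{eq:sup}, $\|u-u_s\|_{L^\infty L^2}\lesssim\sqrt\ka$. Hence the term $\Delta\,db$ has total mass $O(\ka^{(\si+1)/2})=O(\eps\ka)$.

\emph{The space derivative.} By \eqref{eq:frame} and \eqref{eq:uf},
\[
 \phi*\big(b(Q_\av(u)-Q(u_s))\big)=(\si+1)\zeta(\Pi-p)+O(\nu\sqrt{m\Theta}).
\]
Moving $\d$ onto $\chi$ gives an acceptable term, by Lemma~\ref{lem:plane}.

\smallbreak
The equation for $u_s$ and the identity $W+\d Q=-\IM\<F(f),D^2f\>$ show that
\begin{equation}\label{eq:Xs}
 \mathcal X_s=-2b\RE\<F(u_s)-F_\av(u_s),\dot u_s\>+2\IM\<bF,G\>+2b\IM\<F(u_s)-F,G\>.
\end{equation}
The second term has integral zero, because $\mathcal P$ is self-adjoint. So in its contribution we may replace $\chi$ by $\chi-1$. Its $\phi$-average is $O(\mathfrak f^2)=O(\eps\beta)$, hence this contribution is acceptable. By \eqref{eq:hi} and \eqref{eq:uf}, the $\phi$-average of the third term is bounded by
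\[
 \nu\,[u-u_s]_4\,\mathfrak f\lesssim\nu(h_0+\nu^2\theta+\mathfrak f^2)\lesssim\mathfrak e_0 .
\]

\subsection{The oscillatory term}
It remains to treat the first term in \eqref{eq:Xs}. Let $U=e^{i\vt(t)H_1}u_s$; its spectrum in $(t,y)$ lies in $[-2\lambda_0,2\lambda_0]^2$. The term equals $-2b\RE\<\Psi(\vt(t),U),\d_tU\>$, where
\[
 \Psi(\vt,U)=e^{i\vt H_1}F(e^{-i\vt H_1}U)-F_\av(U)
\]
is $2\pi$-periodic with mean zero in $\vt$.

We first choose a direction along which $U$ varies slowly. Write $B=B_0$. If $|\zeta_B(Z_0)|\le1$, let $c=\zeta_B(Z_0)/2$. Otherwise let $c=0$; in that case $m_B\lesssim\theta_B$, by ellipticity. We have
\[
 (\d_t+c\,\d)U=-\tfrac i2(D-2c)DU-ie^{i\vt(t)H_1}G .
\]
In both cases, Bernstein's inequality gives
\begin{equation}\label{eq:Y}
 [(\d_t+c\,\d)U]_\infty^2\lesssim\theta_B+\mathfrak f^2,\qquad[\d_tU]_\infty^2\lesssim m_B+\mathfrak f^2 .
\end{equation}
The same bounds hold for the derivatives of these two functions.

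Compute the $\phi$-average by integrating first along the lines $y=y'+c(t-t_0)$. On each line, expand $\Psi(\vt,\cdot)$ to second order at $U(t_0,y')$.

\emph{The remainder.} Here $|F'''|\lesssim\eps$. On a unit time interval, the $L^4_{t,x}$ norm of $e^{-i\vt(t)H_1}g(t)$ is bounded by $\sup(\|g\|_x+\|g'\|_x)$. So by \eqref{eq:Y}, the remainder contributes at most a multiple of
\[
 \eps(\theta_B+\mathfrak f^2)^{3/2}(m_B+\mathfrak f^2)^{1/2}\lesssim\eps\,m_B\theta_B+\eps\ka\,\mathfrak f^2 .
\]
We used $\theta_B\lesssim m_B\lesssim\ka$ and $\mathfrak f^2\lesssim\ka$. Since $\mathfrak f^2\le\eps\beta$, this is acceptable.

\emph{The Taylor polynomial.} Pair it with $\d_tU$ and multiply by $\phi(Z_0-\cdot)$, both restricted to the line. We obtain a function $\K(\vt,t)$ with mean zero in $\vt$. It has degree at most three in $(U,\d_tU)$, so its spectrum in $t$ lies in $\{|\tau|\le9\lambda_0+2/L\}\subset[-\frac12,\frac12]$. By Lemma~\ref{lem:osc} and \eqref{eq:strx}, its contribution is
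\[
 O\big(\gamma\,\ka^{\si/2}\sqrt m\,(m_B+\mathfrak f^2)^{1/2}\big).
\]
As $\mathfrak f^2\lesssim\ka m$, \eqref{eq:apriori} shows that the integral of this in $Z_0$ is $O(\ka^{(\si+1)/2})=O(\eps\ka)$.

This proves \eqref{eq:goal}, and hence Proposition~\ref{prop:adia}.\qed

\section{Asymptotic completeness}\label{sec:ac}

For $\si>2$, Theorem~\ref{theo:main} is contained in \cite[Theorem~1.10]{ACD}, which gives scattering in $\Sigma$. From now on $1<\si\le2$, and $u\ne0$ solves \eqref{eq:NLSP}. Constants may depend on $u_0$.

\subsection{Decay}
For $T\ge1$, write
\begin{equation}\label{eq:lens}
 u(t,x,y)=(T/t)^{1/2}e^{iy^2/(2t)}\,v(t,x,Ty/t).
\end{equation}
Then $\|Ju\|_{L^2}=T\|Dv\|_{L^2}$, and
\[
 i\d_tv=H_1v+\tfrac12(T/t)^2D^2v+(T/t)^\si F(v).
\]
The energy identity for this equation is \eqref{eq:pc}. It shows that $t^{-3}\|Ju\|_{L^2}^2$ is integrable at infinity, so $\liminf_{t\to\infty}\|Ju\|_{L^2}/t=0$. Let
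\[
 K(t)=\frac{\|Ju\|_{L^2}^2}{2t^2}+\int P_\av(u)\,dy .
\]
By \eqref{eq:strx} and $\sup_y\|u\|_x^2\lesssim\|Ju\|_{L^2}/t$, we also have $\liminf_{t\to\infty}K(t)=0$.

Take $T$ such that $K(T)$ is small, and use the time variable $s=-T^2/t$ for $t\in[T,2T]$. Then $v$ solves \eqref{eq:model}, with
\[
 \omega=(t/T)^2,\qquad b=(t/T)^{2-\si}\in[1,2],\qquad\E=(t/T)^2K(t).
\]
The constant $E$ is fixed by the conservation of energy. Let $\ka=8K(T)$ and $a=(\si-1)/4$. As long as $\|Dv\|_{L^2}^2\le\ka$, Proposition~\ref{prop:adia} gives
\[
 \E\le K(T)+C\ka^{1+a}+\int\frac{b'}b\,\E\,ds .
\]
By Gronwall's lemma, $\E\le b\,(K(T)+C\ka^{1+a})$. In particular $\|Dv\|_{L^2}^2\le2\E<\ka$, so by continuity the bound holds on all of $[T,2T]$. Thus
\[
 K(t)\le(T/t)^\si K(T)\big(1+CK(T)^a\big),\qquad T\le t\le2T .
\]
Iterate over dyadic intervals. The sequence $K(2^jT)$ decays geometrically, so the product of the factors $1+CK(2^jT)^a$ converges. We obtain
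\begin{equation}\label{eq:K}
 K(t)\lesssim t^{-\si},\qquad t\ge1 .
\end{equation}

This contains the first bound in \eqref{eq:decay}. For the second, let $t\in[T,T+1]$. By \eqref{eq:short}, the function $g=v(t)-e^{-i(t-T)H_1}v(T)$ satisfies $\|g\|_{L^2}^2\lesssim T^{-\si}$. It is bounded in $H^1$, so $\|g\|_{L^{2\si+2}}^{2\si+2}\lesssim T^{-\si}$ by \eqref{eq:GN}. The time integral of $\|v(t)-g\|_{L^{2\si+2}}^{2\si+2}$ is $O(K(T))$, by the definition of $P_\av$. This proves \eqref{eq:decay}.

\subsection{Convergence of the profile}
We adapt the argument of \cite{TY}. Take $T=1$ in \eqref{eq:lens}, and set $V=e^{itH_1}v$. By \eqref{eq:decay} and \eqref{eq:K},
\[
 \|DV(t)\|_{L^2}^2\lesssim t^{2-\si},\qquad\int P_\av(V(t))\,dy\lesssim1,\qquad\int_t^{t+1}\|v\|_{L^{2\si+2}}^{2\si+2}\lesssim1 .
\]
Let $1\le\tau\le t$. By the conservation of mass,
\begin{align*}
 \|V(t)-V(\tau)\|_{L^2}^2&=-2\RE\int_\tau^t\big(V(\tau),\d_sV(s)\big)_{L^2}\,ds\\
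 &\lesssim\int_\tau^\infty\frac{\|DV(\tau)\|_{L^2}\|DV(s)\|_{L^2}}{s^2}\,ds\\
 &\quad+\int_\tau^\infty\frac{\|e^{-isH_1}V(\tau)\|_{L^{2\si+2}}\|v(s)\|_{L^{2\si+2}}^{2\si+1}}{s^\si}\,ds .
\end{align*}
Both integrals are $O(\tau^{1-\si})$; for the second, use H\"older's inequality on unit intervals. So $V(t)$ converges in $L^2$ to a limit $V_+$, at the rate $t^{(1-\si)/2}$.

Let $\mathcal F$ be the Fourier transform in $y$. The factorization of the free group gives
\[
 e^{itH}u(t)=e^{i\pi/4}e^{-iy^2/(2t)}\mathcal F^{-1}V(t).
\]
Removing the factor $e^{-iy^2/(2t)}$ costs $O(t^{-1/2}\|DV\|_{L^2})$ in $L^2$. Hence \eqref{eq:rate} holds with $u_+=e^{i\pi/4}\mathcal F^{-1}V_+$. Since $e^{itH}u(t)$ is bounded in $D(H^{1/2})$, the limit belongs to that space. Convergence in $D(H^{s/2})$ for $s<1$ follows by interpolation.

For the $y$-derivative we use a truncated variance, in the spirit of \cite{BGTV}. The local conservation of mass gives, for $R>0$,
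\[
 \Big|\frac d{dt}\|(|y|-R)_+V\|_{L^2}\Big|\le t^{-2}\|DV\|_{L^2}\lesssim t^{-1-\si/2}.
\]
So the family $yV(t)$ is tight in $L^2$, and it converges to $yV_+$. By \eqref{eq:lens},
\[
 \|Du(t)\|_{L^2}=\|yV(t)\|_{L^2}+o(1)\longrightarrow\|Du_+\|_{L^2}.
\]
Together with weak convergence, this shows that $De^{itH}u(t)\to Du_+$ in $L^2$.

\subsection{Convergence in $\Sigma$}
Let $I_k=\pi[k-1,k+1)$. Apply \eqref{eq:GN} to $e^{-iy^2/(2t)}u$, with $(r,q)=(2\si+2,4\si)$. By \eqref{eq:decay},
\[
 \big\||u|^{2\si}\big\|_{L^2(I_k\times\R^2)}^2\lesssim k^{-\si}k^{-\si(\si-1)/2}=k^{-\si(\si+1)/2},\qquad k\ge2 .
\]
Thus $|u|^{2\si}\in\ell^{4/3}_kL^2(I_k\times\R^2)$ when $\si(\si+1)>3$, that is, when $\si>(\sqrt{13}-1)/2$.

By \cite[Theorem~3.4]{ACD}, the linear flow with data in $L^2$ and source in $\ell^{8/7}_kL^{4/3}(I_k\times\R^2)$ is bounded in $L^\infty L^2\cap\ell^8_kL^4(I_k\times\R^2)$. Let $\mathcal A(t)=e^{-itH}\mathcal A_0e^{itH}$, where $\mathcal A_0\in\{1,x,\d_x,y,\d_y\}$. These operators commute with $i\d_t-H$, and $|\mathcal AF(u)|\lesssim|u|^{2\si}|\mathcal Au|$ by \cite[Lemma~4.1]{ACD}. H\"older's inequality gives
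\[
 \|\mathcal AF(u)\|_{\ell^{8/7}L^{4/3}}\lesssim\big\||u|^{2\si}\big\|_{\ell^{4/3}L^2}\|\mathcal Au\|_{\ell^8L^4}.
\]
The first factor is small when restricted to large times. So $\mathcal Au\in\ell^8L^4$, and $\mathcal A_0e^{itH}u(t)$ satisfies the Cauchy criterion in $L^2$ as $t\to+\infty$. This completes the proof of Theorem~\ref{theo:main}.\qed

\end{document}
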